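\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generic instability of outer billiards of lines]{Generic instability of outer billiards in the space of oriented lines of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godoy, Harrison and Salvai associated with each smooth, closed, quadratically convex surface in $H^3$ an outer billiard map on the four-dimensional space of oriented lines. We study Moser's stability problem for this map.

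We prove that for a $C^\infty$ open and dense set of surfaces some compact set of lines has an unbounded orbit. Every surface for which compact sets have bounded orbits, such as an ellipsoid, is a $C^\infty$ limit of surfaces with a three-parameter family of lines escaping to infinity at linear speed. Among small surfaces of generic shape, escape at linear speed is itself an open and dense property.

The map extends to a contactomorphism at infinity, to which we attach a rotation number by means of the nonlinear Maslov index. Where this number varies, a smooth closing lemma holds. Where it is locally constant, orbits cannot be confined.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The outer billiard map of a plane oval reflects an exterior point in one of the two points where a line through it touches the oval. The central question about this map, due to Neumann and Moser \cite{moser1,moser2}, is whether its orbits are bounded. They are when the oval is smooth and positively curved, because KAM theory provides invariant curves arbitrarily far away. Unbounded orbits have been found for less regular curves: a kite \cite{Schwartz}, the boundary of a half disc \cite{DF}, and generic centrally symmetric $C^1$ ovals \cite{Sorrentino}. In higher dimensions, invariant tori do not separate the phase space and Moser's argument breaks down; see \cite{ACT} for the far orbits of the outer billiard in $\R^{2n}$ introduced in \cite{Tab95}.

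In the hyperbolic plane, Tabachnikov \cite{Tab02} showed that the answer depends on a diffeomorphism of the circle at infinity. If it has a hyperbolic periodic point, some orbits escape. If it is smoothly conjugate to a Diophantine rotation, all orbits are bounded. Thus the problem is governed by the theory of Poincar\'e's rotation number.

In this article we address the stability problem for the outer billiard on the oriented lines of $H^3$, which was defined by Godoy, Harrison and Salvai \cite{GHS}. They proved that it is a symplectomorphism and left its dynamics largely open. Here the map at infinity acts on a three-dimensional manifold and, as in any $C^\infty$ closing problem, the main difficulty is to produce periodic points.

\subsection{The outer billiard map and its stability}\label{sec:def}

We call a smooth, closed, quadratically convex surface an \emph{ovaloid}, and we denote by $\cS$ the space of ovaloids in $H^3$ with the $C^\infty$ topology. For $S\in\cS$, let $\cU$ be the set of oriented lines disjoint from $S$. If $u$ is a unit vector tangent to $S$, let $iu$ be the cross product of the inward unit normal with $u$. Transport $u$ a signed distance $t$ along the geodesic of $H^3$ with initial velocity $iu$, and let $\ell(u,t)$ be the oriented line determined by the resulting vector. By \cite[Theorem 1.2 and Section 3]{GHS}, the formula
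\begin{equation}\label{defB}
B(\ell(u,-t))=\ell(u,t),\qquad t>0,
\end{equation}
defines a diffeomorphism $B:\cU\to\cU$, the \emph{outer billiard map} of $S$.

Let $d(S,\ell)$ be the hyperbolic distance between $S$ and a line $\ell$. We say that $S$ is \emph{uniformly stable} if for every compact set $K\subset\cU$ the function $d(S,\cdot)$ is bounded on $\bigcup_{k\geq0}B^k(K)$. This is the form of stability that invariant curves yield in the plane. At the other extreme, we say that $\ell$ \emph{escapes at linear speed} if
\[
\lim_{k\to\infty}\frac{d(S,B^k(\ell))}{k}>0 .
\]

For the analogous map in $\R^3$, the lines with a given direction follow the plane outer billiard of a shadow of $S$ \cite{GHS}, so all orbits are bounded by Moser's theorem. In $H^3$, an ovaloid with a plane of symmetry carries a plane hyperbolic outer billiard \cite[Proposition 5.1]{GHS}, and escaping lines can then be obtained from \cite{Tab02}. Such surfaces have infinite codimension in $\cS$.

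\subsection{Generic instability}

Our main result assumes neither symmetry nor closeness to an integrable system.

\begin{theorem}\label{thm:main}
There are open subsets $\cE$ and $\cL$ of $\cS$ such that $\cS=\overline{\cE}\cup\cL$ and the following assertions hold.

\smallskip
a) If $S\in\cE$, then $\cU$ contains a submanifold of dimension at least three consisting of lines which escape at linear speed.

\smallskip
b) If $S\in\cL$, then there are a compact set $K\subset\cU$ and a constant $C$ such that
\[
\max\{d(S,B^j(\ell))\mid \ell\in K,\ 0\leq j\leq k\}\geq\log k-C\qquad\text{for all }k\geq1 .
\]
\end{theorem}

The set $\cE\cup\cL$ is open and dense and contains no uniformly stable ovaloid. So we have the following consequence.

\begin{corollary}\label{cor:main}
The uniformly stable ovaloids are nowhere dense in $\cS$. Each of them is a $C^\infty$ limit of ovaloids with lines escaping at linear speed.
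\end{corollary}

Uniformly stable ovaloids do exist. The next statement extends an observation from the plane case \cite{Tab93}.

\begin{proposition}\label{prop:ellipsoid}
Every ellipsoid in the Klein ball model of $H^3$ is uniformly stable.
\end{proposition}

\subsection{Small surfaces and surfaces close to a sphere}

Part (b) of Theorem \ref{thm:main} provides arbitrarily far excursions from a fixed compact set. It does not provide a single unbounded orbit, and we do not know whether $\cE$ is dense in all of $\cS$. We can prove that it is dense among small surfaces of generic shape. After rescaling, these are surfaces of a fixed size in a space of nearly zero curvature, so the following theorem contrasts with the boundedness of all orbits in $\R^3$.

\begin{theorem}\label{thm:small}
There is a $C^\infty$ open and dense set of ovaloids $\Sigma\subset\R^3$ with the following property: for every sufficiently small $\eps>0$, the surface $\eps\Sigma$ in the Klein ball has a neighborhood in $\cS$ in which the open set $\cE$ is dense.
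\end{theorem}

The set of escaping lines may also have interior points.

\begin{proposition}\label{prop:sphere}
Every geodesic sphere lies in the closure of an open set of ovaloids, each of which has a nonempty open set of lines escaping at linear speed.
\end{proposition}

\subsection{A rotation number for the map at infinity}\label{sec:rot}

Theorem \ref{thm:main} rests on a general result about asymptotically homogeneous Hamiltonian systems. We call a function $H_t(z,r)$, with $t\in[0,1]$, $z\in\C^n$ and $r\geq0$, an \emph{admissible Hamiltonian} if it is smooth for $(z,r)\neq(0,0)$ and
\[
H_t(cz,c^2r)=c^2H_t(z,r)\qquad\text{for all real }c\neq0 .
\]
Let $\Psi_r$ be the time-one map of $H_t(\cdot,r)$. Then $\Psi_{c^2r}(cz)=c\Psi_r(z)$, so the homogeneous map $\Psi_0$ describes $\Psi_1$ at infinity.

\begin{theorem}\label{thm:rho}
One can assign to each admissible Hamiltonian $H$ a real number $\rho(H)$, depending only on $H_t(\cdot,0)$, with the following properties. Let $H^s$, $s\in[0,1]$, be a smooth family of admissible Hamiltonians, with time-one maps $\Psi^s_r$, and let $K_s$ be the homogeneous Hamiltonian of the path $s\mapsto\Psi^s_0$ on $\C^n-\{0\}$.

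\smallskip
a) If $K_s\geq0$ for all $s$, then $\rho(H^0)\leq\rho(H^1)$.

\smallskip
b) If $\rho(H^0)\neq\rho(H^1)$, then $(\Psi^s_0)^k(z)=\pm z$ for some $s$, some $k\geq1$ and some $z\neq0$.

\smallskip
c) If $K_s>0$ for all $s$ and $\rho(H^0)=\rho(H^1)$, then there are $a,c>0$ such that
\[
\max\{|(\Psi^0_1)^j(z)|^2\mid |z|^2\leq a,\ 0\leq j<k\}\geq ck\qquad\text{for all }k\geq1 .
\]
\end{theorem}

We build $\rho$ from Givental's nonlinear Maslov index \cite{Givental,GKPS}, using the partial order of Eliashberg and Polterovich \cite{EP}. Part (b) follows the principle behind Irie's closing lemma \cite{Irie}: if a spectral invariant changes along a deformation, a closed orbit must appear. Part (c) is the key step, since it deals with the case in which this principle gives nothing. It can be viewed as a nonlinear counterpart of Johnson's theorem \cite{Johnson} that a locally constant rotation number forces an exponential dichotomy. For certain contactomorphisms not isotopic to the identity, growth of the conformal factor was deduced from symplectic rigidity by Polterovich \cite{Polterovich}.

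To apply Theorem \ref{thm:rho}, we use polar duality (see \cite{HR}) to turn $B$ into a billiard in de Sitter space, where far lines become almost null geodesics. That billiards act on null geodesics by contact transformations is due to Khesin and Tabachnikov \cite{KT}. The set $\cL$ will consist of the ovaloids near which $\rho$ is constant.

\section{Preliminaries}

\subsection{Hamiltonian paths}

We use the symplectic forms $d(\zeta\,dq)$ on a cotangent bundle and $\sum dx_j\wedge dy_j$ on $\C^n$, and the convention $\iota_{X_H}\omega=-dH$. Thus the flow of $|z|^2$ is $z\mapsto e^{2it}z$. A path of maps $\psi_t$, not necessarily starting at the identity, has Hamiltonian $H_t$ if $\dot\psi_t=X_{H_t}\circ\psi_t$. For homogeneous maps we always take the homogeneous Hamiltonian, which is unique.

We recall two standard formulas. If $\psi_t$ and $\psi_t'$ have Hamiltonians $H_t$ and $H_t'$, then
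\begin{equation}\label{quotient}
\psi_t^{-1}\psi'_t\quad\text{has Hamiltonian}\quad(H'_t-H_t)\circ\psi_t .
\end{equation}
If $\psi^s_t$ is the flow of $H^s_t$, then
\begin{equation}\label{variation}
s\mapsto\psi^s_1\quad\text{has Hamiltonian}\quad\int_0^1(\partial_sH^s_t)\circ\psi^s_t\circ(\psi^s_1)^{-1}\,dt .
\end{equation}

\subsection{The nonlinear Maslov index}

Contact isotopies of $\R P^{2n+1}$ starting at the identity correspond to flows on $\C^{n+1}-\{0\}$ of even Hamiltonians which are homogeneous of degree two. Let $\mathcal C$ be the group of their homotopy classes with fixed endpoints. We write $g\leq g'$ if $g'g^{-1}$ is generated by a nonnegative Hamiltonian. This relation is transitive and invariant under left and right multiplication. By (\ref{quotient}), it holds if $g$ and $g'$ are generated by Hamiltonians $H\leq H'$.

\begin{theorem}[Givental \cite{Givental}; see also the main theorem of \cite{GKPS}]\label{thm:Givental}
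There are a function $\mu:\mathcal C\to\R$ and a constant $D>0$ such that:
\begin{enumerate}
\item[(i)] $\mu(g^k)=k\mu(g)$ for $k\in\mathbb Z$, and $|\mu(gg')-\mu(g)-\mu(g')|\leq D$;
\item[(ii)] $\mu(g)\leq\mu(g')$ if $g\leq g'$;
\item[(iii)] if $g_s$ is a smooth path in $\mathcal C$ and $|\mu(g_1)-\mu(g_0)|>D$, then $g_s(Z)=\pm Z$ for some $s$ and some $Z\in\C^{n+1}-\{0\}$;
\item[(iv)] $\mu$ is positive on the flow of $|Z|^2$ at positive times.
\end{enumerate}
\end{theorem}

Here $\mu$ is the homogenization of the integer-valued index in these references, from which it differs by a bounded amount. Property (i) implies that $\mu$ is invariant under conjugation and additive on commuting elements.

We write $Z=(z,w)\in\C^n\times\C$, and denote by $R_t,T_t\in\mathcal C$ the flows of $|z|^2$ and $|w|^2$, respectively. The function $t\mapsto\mu(T_t)$ is additive and monotone, hence linear. It is not zero, since the flow of $|Z|^2$ is a product of $n+1$ commuting conjugates of $T_t$. We rescale $\mu$ and $D$ so that $\mu(T_t)=t$.

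\subsection{Polar surfaces in de Sitter space}\label{sec:polar}

We endow $\R^4$ with the form $\langle x,x\rangle=-x_0^2+x_1^2+x_2^2+x_3^2$ and regard $H^3$ as the upper sheet of $\langle x,x\rangle=-1$, with base point $o=(1,0,0,0)$. De Sitter space $dS=\{\langle x,x\rangle=1\}$ is parametrized by
\[
x=\frac{(\sin\tau,\,q)}{\cos\tau},\qquad |\tau|<\frac\pi2,\quad q\in S^2,
\]
and its metric is $(-d\tau^2+dq^2)/\cos^2\tau$. Let
\[
\cF=\{f\in C^\infty(S^2)\mid |f|<\pi/2,\ |df|<1\}.
\]
This is a convex open set, and for $f\in\cF$ the graph $\Gamma_f=\{\tau=f(q)\}$ is spacelike. The null geodesics of $dS$ are affinely parametrized straight lines of $\R^4$. In the coordinates above they are the curves $\tau\mapsto(\tau,\gamma(\tau))$, where $\gamma$ is a unit speed great circle. Hence each of them meets $\Gamma_f$ exactly once, and transversally.

In the Klein model, an ovaloid $S$ of $H^3$ is a Euclidean ovaloid inside the unit ball. Its support function $h$ therefore satisfies $h^2+|dh|^2<1$, that is, $f=\arcsin h\in\cF$. We identify $S$ with $f$, and so $\cS$ with an open subset of $\cF$.

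At the point $p\in S$ with Euclidean normal $q$, the hyperbolic outward unit normal is $\nu(p)=(\sin f(q),q)/\cos f(q)$. Thus $\nu(S)=\Gamma_f$. Since $\langle p,\nu\rangle=0$ and $\langle p,d\nu\rangle=-\langle dp,\nu\rangle=0$, the vector $p$ is the future unit normal of $\Gamma_f$ at $\nu(p)$, and $T_{\nu(p)}\Gamma_f=T_pS$.

We view an oriented line $\ell$ of $H^3$ as an oriented plane in $\R^4$. Its orthogonal complement $\ell^\perp$ cuts $dS$ along a closed spacelike geodesic. The pairs
\begin{equation}\label{bases}
(\cosh t\;p+\sinh t\;iu,\ u)\qquad\text{and}\qquad(\nu(p),\ \cosh t\;iu+\sinh t\;p)
\end{equation}
are bases of $\ell(u,t)$ and $\ell(u,t)^\perp$. Together they form a basis of $\R^4$ whose orientation does not depend on $S$, $u$ or $t$. We use this orientation of $\R^4$ to orient the planes $\ell^\perp$.

\section{The rotation number of an admissible Hamiltonian}

Let $H$ be admissible. By homogeneity, $|\partial_rH|$ is bounded by a constant $C$. For $\eps>0$, let $g^\eps\in\mathcal C$ be generated by
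\[
H_t(z,\eps|w|^2),
\]
which is smooth, even and homogeneous of degree two on $\C^{n+1}-\{0\}$. Its flow commutes with $T_t$ and preserves $|w|$, and Hamilton's equations give
\begin{equation}\label{geps}
g^\eps(z,w)=\left(\Psi_{\eps|w|^2}(z),\ e^{i\vartheta}w\right),\qquad|\vartheta|=|\vartheta(z,w)|\leq2C\eps .
\end{equation}

The Hamiltonians of $g^\eps$ and $g^{\eps'}$ differ by at most $C|\eps-\eps'||w|^2$. Hence $g^\eps\leq T_{C|\eps-\eps'|}\,g^{\eps'}$, and by symmetry $|\mu(g^\eps)-\mu(g^{\eps'})|\leq C|\eps-\eps'|$. So we may define
\begin{equation}\label{defrho}
\rho(H)=\lim_{\eps\to0}\mu(g^\eps),\qquad\text{and}\qquad|\mu(g^\eps)-\rho(H)|\leq C\eps\quad\text{for all }\eps>0 .
\end{equation}
Two admissible Hamiltonians which agree at $r=0$ differ by at most a constant times $r$. The same comparison then shows that they have the same $\rho$.

We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $V_t\in\mathcal C$ be the flow of
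\[
E(z,w)=|w|^2\chi\left(|z|^2/|w|^2\right),
\]
extended by zero to $w=0$. It commutes with $T_t$. The next lemma is a case of the vanishing property of $\mu$ (see \cite{BenSimon,GKPS}); we include the short argument.

\begin{lemma}\label{lem:vanish}
We have $\mu(V_t)=0$ for all $t$.
\end{lemma}

\begin{proof}
The map $V_t$ preserves the cone $\{|z|^2\leq|w|^2/2\}\subset\C^{n+1}-\{0\}$ and is the identity outside it. The unitary map $U(z_1,z_2,\dots,z_n,w)=i(w,z_2,\dots,z_n,z_1)$ moves this cone off itself and has no real eigenvalue. So $UV_t(Z)\neq\pm Z$ for all $t$ and all $Z\neq0$. Lifting $U$ to $\mathcal C$, we get $|\mu(UV_t)-\mu(U)|\leq D$ from (iii). By (i), $|\mu(V_t)|\leq2D$ for all $t$, and since $\mu(V_{kt})=k\mu(V_t)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Let $g^\eps_s$ be the element associated with $H^s$. Formula (\ref{variation}) gives a Hamiltonian $K_s(z,r)$ for the path $s\mapsto\Psi^s_r$. It is admissible, and $K_s(\cdot,0)$ is the function $K_s$ of the statement. By (\ref{variation}) and (\ref{geps}), the path $s\mapsto g^\eps_s$ has Hamiltonian $K_s(z,\eps|w|^2)$. Let $C$ bound $|\partial_rH^s|$ and $|\partial_rK_s|$ for all $s$.

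\smallskip
a) Suppose that $K_s(z,0)\geq\delta|z|^2$ for some $\delta\geq0$. Then $K_s(z,\eps|w|^2)\geq\delta|z|^2-C\eps|w|^2$, so $g^\eps_1\geq T_{-C\eps}R_\delta\, g^\eps_0$ and
\begin{equation}\label{monotone}
\mu(g^\eps_1)\geq\mu(R_\delta\, g^\eps_0)-C\eps .
\end{equation}
We take $\delta=0$ and let $\eps\to0$.

\smallskip
b) Choose $k$ with $k|\rho(H^1)-\rho(H^0)|>D$. Then choose $\eps$ so small that
\[
k|\mu(g^\eps_1)-\mu(g^\eps_0)|>D\qquad\text{and}\qquad2kC\eps<\pi/2 .
\]
We have $\mu(T_{\pi/4}(g^\eps_s)^k)=\pi/4+k\mu(g^\eps_s)$. By (iii), there are $s$ and $(z,w)\neq0$ with
\[
T_{\pi/4}(g^\eps_s)^k(z,w)=\pm(z,w).
\]
By (\ref{geps}), the map on the left rotates $w$ through an angle strictly between $0$ and $\pi$. Therefore $w=0$ and $(\Psi^s_0)^k(z)=\pm z$.

\smallskip
c) By compactness, (\ref{monotone}) holds with some $\delta>0$. Together with (\ref{defrho}) and $\rho(H^0)=\rho(H^1)$, it yields
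\begin{equation}\label{locked}
\mu(R_\delta\, g^\eps_0)-\mu(g^\eps_0)\leq3C\eps\qquad\text{for all }\eps>0 .
\end{equation}
Put $a=(3C+1)/\delta$, fix $k$, and let $b\geq a$ be the maximum in the statement. We take $\eps=1/(4b)$ and write $g=g^\eps_0$ and $\Psi_r=\Psi^0_r$.

Let $0\leq j<k$, $w\neq0$ and $r=\eps|w|^2$. By scaling, $\Psi_r^j$ maps the ball $|z|^2\leq ar$ into the ball $|z|^2\leq br=|w|^2/4$. Thus $|z|^2>|w|^2/4$ implies $|\Psi_r^{-j}(z)|^2>a\eps|w|^2$. Since $|w|^2-E$ vanishes when $|z|^2\leq|w|^2/4$ and when $w=0$, we obtain
\[
|z|^2\circ g^{-j}\geq a\eps\left(|w|^2-E\right)\qquad\text{on }\C^{n+1}-\{0\}.
\]
The left hand side generates $g^jR_tg^{-j}$. Hence $g^jR_\delta\, g^{-j}\geq T_{\delta a\eps}V_{-\delta a\eps}$, and
\[
(R_\delta\, g)^k=R_\delta\,(gR_\delta\, g^{-1})\cdots(g^{k-1}R_\delta\, g^{1-k})\,g^k\geq T_{k\delta a\eps}V_{-k\delta a\eps}\,g^k .
\]
By (i), (ii) and Lemma \ref{lem:vanish},
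\[
k\mu(R_\delta\, g)\geq k\delta a\eps+k\mu(g)-D .
\]
Comparing with (\ref{locked}) we get $\eps=(\delta a-3C)\eps\leq D/k$, that is, $b\geq k/(4D)$.
\end{proof}

\section{The outer billiard map at infinity}\label{sec:infinity}

Let $X$ be the complement of the zero section in $T^*S^2$. We identify vectors and covectors by the round metric, and for $\xi=(q,\zeta)\in X$ we write $|\xi|=|\zeta|$ and $c\xi=(q,c\zeta)$. The map $\sigma(q,\zeta)=(-q,-\zeta)$ is the flow of $|\xi|$ at time $\pi$.

Let $f\in\cF$, $\xi=(q,\zeta)\in X$ and $m<|\zeta|^2\cos^2f(q)$. The covectors of $dS$ at $(f(q),q)$ whose pullback to $\Gamma_f\cong S^2$ is $\zeta$ are those of the form $\theta\,d\tau+\zeta-\theta\,df$. Such a covector has square norm $m$ when
\[
|\zeta-\theta\,df|^2-\theta^2=m/\cos^2f .
\]
Since $|df|<1$, this equation has two simple roots $\theta^+_{m,f}(\xi)<0<\theta^-_{m,f}(\xi)$. Let $v^\pm_{m,f}(\xi)$ be the vectors dual to the corresponding covectors. They are mirror images of each other with respect to the tangent plane of $\Gamma_f$, with $v^+$ pointing to the future side and $v^-$ to the past side.

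The null geodesic with velocity $v^\pm_{0,0}(\xi)$ at the equator $\Gamma_0$ crosses $\Gamma_f$ with velocity $v^\pm_{0,f}(\xi')$ for a unique $\xi'\in X$. We put $P^\pm_{0,f}(\xi)=\xi'$. The construction can be reversed, so $P^\pm_{0,f}$ is a diffeomorphism of $X$. The crossings are transverse, hence they persist for the geodesics with velocity $v^\pm_{m,0}(\xi)$ when $|m|/|\xi|^2$ is small. This defines maps $P^\pm_{m,f}$, as well as their inverses, which are smooth in $(\xi,m)$. They depend smoothly on the parameters of any compact smooth family of functions $f$, and the bound on $|m|/|\xi|^2$ can be chosen uniformly for the family. We set
\[
\Phi_{m,f}=(P^+_{m,f})^{-1}\circ P^-_{m,f}\circ\sigma .
\]
Then $\Phi_{m,0}=\sigma$, and $\Phi_{c^2m,f}(c\xi)=c\,\Phi_{m,f}(\xi)$ for $c>0$.

\begin{lemma}\label{lem:ham}
For a smooth path $f_t$ in $\cF$, the path $P^\pm_{m,f_t}$ has Hamiltonian $-\theta^\pm_{m,f_t}\dot f_t$, and the path $\Phi_{m,f_t}$ has Hamiltonian
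\begin{equation}\label{hamPhi}
-\left((\theta^-_{m,f_t}-\theta^+_{m,f_t})\,\dot f_t\right)\circ P^+_{m,f_t}.
\end{equation}
\end{lemma}

\begin{proof}
The nonzero covectors of square norm $m$ form a hypersurface in $T^*dS$, whose characteristics are the lifted geodesics. Consider the map from $(t,\xi)$ to the covector dual to $v^\pm_{m,f_t}(\xi)$. It takes values in this hypersurface and pulls the Liouville form back to
\[
\theta^\pm(df_t+\dot f_t\,dt)+\zeta\,dq-\theta^\pm df_t=\zeta\,dq+\theta^\pm\dot f_t\,dt .
\]
It sends each curve $t\mapsto(t,P^\pm_{m,f_t}(\xi))$ into a single characteristic. So the velocity of this curve lies in the kernel of $d(\zeta\,dq+\theta^\pm\dot f_t\,dt)$, which is Hamilton's equation for $-\theta^\pm\dot f_t$. The second assertion follows from (\ref{quotient}).
\end{proof}

If a line $\ell$ does not contain $o$, then $\ell^\perp$ has a unique positive orthonormal basis $(q,v)$ with $q\in\Gamma_0$ and $v_0>0$. We write $v=v^+_{1,0}(\xi)$ and use $\xi$ as the coordinate of $\ell$. The projection of $o$ onto $\ell^\perp$ has length $v_0=\sinh d(o,\ell)$, and so
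\begin{equation}\label{distance}
|\xi|=\cosh d(o,\ell),\qquad d(S,\ell)=\log|\xi|+O(1).
\end{equation}

\begin{lemma}\label{lem:BPhi}
For $f\in\cS$, the map $B$ is given in this coordinate by $\Phi_{1,f}$, provided that $|\xi|$ is large.
\end{lemma}

\begin{proof}
The geodesic $s\mapsto\cos s\;q+\sin s\;v$ which represents $\ell^\perp$ has velocity $-v=v^-_{1,0}(\sigma\xi)$ at $s=\pi$. So it crosses $\Gamma_f$, at some point $\nu(p)$, with velocity $v^-_{1,f}(\xi')$, where $\xi'=P^-_{1,f}(\sigma\xi)$. This unit vector points to the past side, hence it equals $\cosh t\;iu-\sinh t\;p$ for some unit $u\in T_pS$ and some $t>0$. By (\ref{bases}), $\ell=\ell(u,-t)$. By (\ref{defB}), $B(\ell)^\perp$ is represented by the geodesic through $\nu(p)$ with velocity $\cosh t\;iu+\sinh t\;p=v^+_{1,f}(\xi')$. Its coordinate is $(P^+_{1,f})^{-1}(\xi')$.
\end{proof}

Let $Y=\{|\xi|=1\}$, with contact form $\alpha=\zeta\,dq$. In the variables $y=\xi/|\xi|$ and $m=|\xi|^{-2}$, the map $B$ reads
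\begin{equation}\label{extension}
(y,m)\mapsto\left(\frac{\Phi_{m,f}(y)}{|\Phi_{m,f}(y)|},\ \frac{m}{|\Phi_{m,f}(y)|^2}\right).
\end{equation}
This expression is smooth across $m=0$. We call its restriction $\phi_f:Y\to Y$ to $m=0$ the \emph{map at infinity}. Since $\Phi_{0,f}$ is symplectic and homogeneous, it preserves $\zeta\,dq$, and $\phi_f^*\alpha=\alpha/|\Phi_{0,f}|$.

Let $y$ be a periodic point of $\phi_f$ of minimal period $k$. Then $\Phi_{0,f}^k(y)=\lambda y$ for some $\lambda>0$, the \emph{multiplier} of $y$. The differential $(d\phi_f^k)_y$ acts on $T_yY/\ker\alpha$ as multiplication by $1/\lambda$. Its restriction $A$ to $\ker\alpha$ satisfies $\det A=1/\lambda$. We define
\[
\cE=\{f\in\cS\mid\phi_f\text{ has a periodic point with }\lambda>1\text{ and }\det(A-I)\neq0\}.
\]
At such a point, $1$ is not an eigenvalue of $d\phi_f^k$. So the point persists under perturbations of $f$, and $\cE$ is open. The next lemma is the analogue of Tabachnikov's criterion in \cite{Tab02}.

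\begin{lemma}\label{lem:escape}
If $f\in\cE$, then the lines of some submanifold of $\cU$ of dimension at least three escape at linear speed. If the eigenvalues of $A$ are not real, the submanifold can be taken open.
\end{lemma}

\begin{proof}
The $k$-th power of (\ref{extension}) fixes $(y,0)$. Its differential there preserves $T_yY$ and acts on the quotient by $\lambda^{-2}$. The other eigenvalues are $\lambda^{-1}$ and those of $A$. As $\det A<1$, the stable subspace has dimension at least three, and four if the eigenvalues of $A$ are not real. It is not contained in $T_yY$. Therefore the local strong stable manifold \cite{HPS} meets the region $m>0$. Along the orbit of any point of this intersection, the factor by which $|\xi|$ grows in $k$ steps tends to $\lambda$. By (\ref{distance}), $d(S,B^j(\ell))/j\to(\log\lambda)/k$.
\end{proof}

\section{The periodic points of the map at infinity}

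Here we show how to pass from a periodic point at infinity to an element of $\cE$. Some care is needed, because a perturbation of $f$ affects every passage of an orbit through a given point of $\Gamma_f$.

Let $f\in\cS$ and $y\in Y$. In this section $m=0$, and we omit it from the notation. The map $\Theta_f=P^-_f\circ\sigma\circ(P^+_f)^{-1}$ is conjugate to $\Phi_f$ by $P^+_f$. We put
\[
\xi_j=(q_j,\zeta_j)=\Theta_f^j(P^+_f(y)),\qquad v_j^\pm=v^\pm_f(\xi_j),
\]
and we call the points $\nu_j\in\Gamma_f$ over $q_j$ the \emph{vertices} of the orbit. The definition of $\Theta_f$ says that $v^-_{j+1}=-v^+_j$ and that the line $\nu_{j+1}+\R v^-_{j+1}$ is the image of $\nu_j+\R v^+_j$ under $-\mathrm{id}$. Hence
\begin{equation}\label{edge}
\nu_j+\nu_{j+1}=t_jv_j^+,\qquad t_j\neq0 .
\end{equation}
Indeed, $t_j=0$ would mean that the same plane is tangent to $S$ with two opposite outward normals. From (\ref{edge}) we get $\langle\nu_j,\nu_{j+1}\rangle=-1$, and in particular $\nu_{j+1}\neq\nu_j$.

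The difference $v_j^+-v_j^-$ is a nonzero timelike vector normal to $\Gamma_f$. So the null vectors $v_j^\pm$ are independent, $\nu_{j+1}\neq\nu_{j-1}$, and the plane
\[
\Pi_j=\operatorname{span}\{v_j^-,v_j^+\}=\operatorname{span}\{\nu_{j-1}+\nu_j,\ \nu_j+\nu_{j+1}\}
\]
contains the normal line of $\Gamma_f$ at $\nu_j$. Finally, $\nu_{j\pm1}$ is the unique point of $\Gamma_f$ on the line through $-\nu_j$ whose direction is the mirror image of $\R(\nu_{j\mp1}+\nu_j)$. Thus the sequence of vertices obeys the same rule forwards and backwards.

We call a vertex of a periodic orbit \emph{simple} if it occurs only once in a minimal period. The proof of the next lemma uses multijets in the manner of Petkov and Stoyanov \cite{PS}.

\begin{lemma}\label{lem:simple}
There is a dense subset $\cR$ of $\cS$ such that, if $f\in\cR$, $s\in\R$ and $f+s\in\cS$, then every periodic orbit of $\phi_{f+s}$ has a simple vertex.
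\end{lemma}

\begin{proof}
Consider an orbit of minimal period $k$ of an ovaloid, and suppose that $\nu_i=\nu_j$ with $0\leq i<j<k$. We claim that $\Pi_i\neq\Pi_j$. Otherwise, since this plane contains only two null lines, either $\nu_{i+1}=\nu_{j+1}$ or $\nu_{i+1}=\nu_{j-1}$. In the first case $\xi_j$ is a positive multiple of $\xi_i$, contradicting the minimality of $k$. In the second case, $\nu_{i+l}=\nu_{j-l}$ for all $l\geq0$ by induction. Taking $l$ with $j-i-2l\in\{1,2\}$, we find two equal vertices one or two steps apart, which is impossible.

Now suppose that the orbit has $N$ distinct vertices, none of them simple. Then the normal line at each vertex is the intersection of two planes $\Pi_i$, $\Pi_j$. Each $\Pi_j$ is spanned by the projections of $\nu_{j\pm1}$ onto $\nu_j^\perp$. So, once we fix the order of the visits and choose two visits to each vertex, the $N$ tangent planes of the graph are given by a smooth function of the vertices, defined on an open subset of $(dS)^N$.

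In addition, the vertices satisfy the two equations $\langle\nu_0,\nu_{\pm1}\rangle=-1$. These are independent, because $\nu_{-1},\nu_0,\nu_1$ are distinct and the gradient of $\langle\nu_0,\cdot\rangle$ on $dS$ at $\nu_{\pm1}$ is $\nu_0+\nu_{\pm1}\neq0$. Hence the $1$-jets at the vertices of the function defining the ovaloid lie in a submanifold $W$ of codimension $2N+2$ of the space of $N$-tuples of $1$-jets at distinct points of $S^2$. Countably many such $W$ account for all cases.

Fix $W$, and for $f\in C^\infty(S^2)$ consider the map
\[
(s,x_1,\dots,x_N)\mapsto\left(j^1(f+s)(x_1),\dots,j^1(f+s)(x_N)\right),
\]
whose domain has dimension $2N+1$. Polynomials of degree at most $2N$ realize arbitrary $1$-jets at any $N$ distinct points. By Sard's theorem, after adding to $f$ almost any such polynomial, this map becomes transverse to $W$, and so it misses $W$. The condition that the image of a compact set misses a compact subset of $W$ is open in $f$. The lemma follows from Baire's theorem.
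\end{proof}

\begin{lemma}\label{lem:perturb}
Let $f\in\cS$ and let $y$ be a periodic point of $\phi_f$.

\smallskip
a) If its orbit has a simple vertex, then an arbitrarily small perturbation of $f$ keeps the orbit and strictly increases its multiplier.

\smallskip
b) An arbitrarily small perturbation of $f$ keeps the orbit and its multiplier, and makes $\det(A-I)\neq0$.
\end{lemma}

\begin{proof}
a) We may suppose that $\nu_0$ is simple. Choose a function $\varphi$ which vanishes near the other points $q_j$ and satisfies $\varphi(q_0)=0$ and $d\varphi_{q_0}=\zeta_0$. The graph of $f+t\varphi$ still contains all the vertices. The covectors dual to $v_0^\pm$ pull back to it as $(1+t\theta^\pm)\zeta_0$, where $\theta^\pm=\theta_f^\pm(\xi_0)$. So $v_0^-$ is now reflected to
\[
\frac{1+t\theta^-}{1+t\theta^+}\;v_0^+ .
\]
The null lines of the orbit are unchanged, and $\lambda$ is multiplied by this fraction, which exceeds $1$ for small $t>0$.

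\smallskip
b) Choose $\varphi$ with $\varphi(q_j)=0$, $d\varphi_{q_j}=0$ and Hessian at $q_j$ equal to the round metric, for all $j$. Replacing $f$ with $f+c\varphi$ changes neither the orbit, nor $\lambda$, nor the numbers $\theta^\pm(\xi_j)$. By Lemma \ref{lem:ham}, the map $P^\pm_{f+c\varphi}\circ(P^\pm_f)^{-1}$ fixes $\xi_j$, and its differential there is
\[
(\delta q,\delta\zeta)\mapsto\left(\delta q,\ \delta\zeta+c\,\theta^\pm(\xi_j)\,\delta q\right),
\]
in the splitting given by the Levi-Civita connection.

The contact plane at the ray of $\xi_j$ is $\{\zeta_j(\delta q)=0\}/\R(0,\zeta_j)$. It has the basis $(e_j,0)$, $(0,|\zeta_j|e_j)$, where $e_j$ is the unit vector making the angle $\pi/2$ with $\zeta_j$. Let $M_j$ be the matrix, in these bases, of the map induced by $d\Theta_f$ at $\xi_j$. For the perturbed surface, $A$ is conjugate to
\begin{equation}\label{product}
L_kM_{k-1}\cdots L_2M_1L_1M_0,\qquad L_j=\begin{pmatrix}1&0\\c\gamma_j&1\end{pmatrix},\qquad\gamma_j=\frac{\theta^-(\xi_j)-\theta^+(\xi_j)}{|\zeta_j|}>0 .
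\end{equation}

The upper right entry $(M_j)_{12}$ is not zero. Otherwise, some variation of $\zeta_j$ not proportional to $\zeta_j$ would fix both $\nu_j$ and $\nu_{j+1}$ to first order. Differentiating (\ref{edge}) would show that $\delta v_j^+$ is proportional to $v_j^+$, and hence $\delta\zeta_j$ to $\zeta_j$.

So the trace of (\ref{product}) is a polynomial in $c$ of degree $k$, with leading coefficient $\prod_j\gamma_j(M_j)_{12}$. Therefore $\det(A-I)=\lambda^{-1}-\operatorname{tr}A+1$ does not vanish for small $c\neq0$.
\end{proof}

Applying Lemma \ref{lem:simple} and then the two parts of Lemma \ref{lem:perturb} in order, we obtain the following.

\begin{proposition}\label{prop:toE}
Let $f\in\cR$ and $f+s\in\cS$. If $\phi_{f+s}$ has a periodic point with multiplier $\lambda\geq1$, then $f+s\in\overline{\cE}$.
\end{proposition}

\section{The generic instability of the outer billiard map}

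We first write the outer billiard in the form required by Theorem \ref{thm:rho}. Identify $\C^2$ with the quaternions, the complex structure being right multiplication by $\mathbf i$. The map
\[
\varpi:\C^2-\{0\}\to X,\qquad\varpi(z)=\left(\frac{z\,\mathbf j\,\bar z}{|z|^2},\ \frac{z\,\mathbf k\,\bar z}{4}\right),
\]
is the usual double covering, with deck transformation $-\mathrm{id}$. It pulls $\zeta\,dq$ back to $\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, and $|\varpi(z)|=|z|^2/4$.

Given $f\in\cF$, we join the identity to $\sigma$ by the flow of $|\xi|$, and then $\sigma$ to $\Phi_{m,f}$ by the path $t\mapsto\Phi_{m,tf}$. We concatenate the two paths smoothly, with a reparametrization fixed once and for all. By Lemma \ref{lem:ham}, the result has a Hamiltonian $G_t(\xi,m)$, smooth for small $|m|/|\xi|^2$, such that $G_t(c\xi,c^2m)=cG_t(\xi,m)$ for $c>0$. For a large constant $\Lambda$, the function
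\[
H_t(z,r)=\chi\left(\Lambda r/|z|^2\right)G_t\left(\varpi(z),r^2\right),
\]
extended by zero, is admissible. Its map $\Psi_0$ covers $\Phi_{0,f}$, and $\Psi_1$ covers $\Phi_{1,f}$ outside some ball. We define the \emph{rotation number} of $f$ by $\rho(f)=\rho(H)$. It does not depend on $\Lambda$.

For a segment of functions in $\cF$ we can use a single $\Lambda$, obtaining a smooth family $H^s$. The corresponding $K_s$ is the pullback of (\ref{hamPhi}) with $m=0$. It is nonnegative if the functions are nonincreasing along the segment, and positive if they are strictly decreasing. By Theorem \ref{thm:rho} (a),
\begin{equation}\label{rhomonotone}
f'\leq f\quad\Longrightarrow\quad\rho(f')\geq\rho(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The open set $\cE$ was defined in Section \ref{sec:infinity}, and part (a) is Lemma \ref{lem:escape}. Let $\cL$ be the set of $f\in\cS$ such that $\rho(f-\delta)=\rho(f+\delta)$ for some small constant $\delta>0$. By (\ref{rhomonotone}), $\rho$ is then constant on $\{f'\in\cF\mid|f'-f|\leq\delta\}$, so $\cL$ is open.

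Suppose that $f\in\cS-\cL$. Let $\delta>0$ be small, and take $f'\in\cR$ close to $f$ in the $C^\infty$ topology, with $|f'-f|\leq\delta$. Then
\[
\rho(f'-2\delta)\geq\rho(f-\delta)>\rho(f+\delta)\geq\rho(f'+2\delta).
\]
By Theorem \ref{thm:rho} (b), for some $s\in[-2\delta,2\delta]$ the map $\phi_{f'+s}$ has a periodic point with multiplier $1$. By Proposition \ref{prop:toE}, $f'+s\in\overline{\cE}$. Since $f'+s$ is as close to $f$ as we wish, $f\in\overline{\cE}$. This proves that $\cS=\overline{\cE}\cup\cL$.

It remains to prove (b). Let $f\in\cL$ and apply Theorem \ref{thm:rho} (c) to the segment from $f$ to $f-\delta$. We may increase $a$ so that, by Lemma \ref{lem:BPhi}, $\Psi_1$ covers $B$ on $\{|z|^2\geq a\}$. Choose $a'>a$ such that $\Psi_1$ maps the ball $|z|^2\leq a$ into the ball $|z|^2\leq a'$. Let $K\subset\cU$ be the compact set of lines covered by the shell $a\leq|z|^2\leq a'$.

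For each $k>a/c$, some orbit of $\Psi_1$ goes from the ball $|z|^2\leq a$ to the region $|z|^2\geq ck$ in fewer than $k$ steps. The part of this orbit segment after its last visit to the ball covers an orbit segment of $B$ starting in $K$. Now (\ref{distance}) gives the inequality.
\end{proof}

\section{Small surfaces, spheres and ellipsoids}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $h$ be the support function of $\Sigma$ and let $\beta(q)=h(q)+h(-q)$ be its width. We consider the condition that the metric $dq^2/\beta^2$ on $S^2$ has a hyperbolic closed geodesic. It is open, and we check first that it is dense.

The metric descends to $\R P^2$, where it can be approximated by a bumpy metric \cite{Anosov}. By uniformization with continuous dependence \cite{EE}, the latter is isometric to $dq^2/\tilde\beta^2$, with $\tilde\beta$ even and $C^\infty$ close to $\beta$. Now $\tilde\beta$ is the width of the ovaloid with support function $h+(\tilde\beta-\beta)/2$. The lifted metric on $S^2$ is bumpy, and it has at least three closed geodesics by the Lusternik--Schnirelmann theorem (see \cite{Grayson}). By \cite[Theorem 1.2]{HT}, a Reeb flow on a closed connected three-manifold whose closed orbits are all nondegenerate and elliptic has exactly two simple closed orbits. So some closed geodesic is hyperbolic.

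Suppose now that $\Sigma$ satisfies the condition, and let $f_\eps=\arcsin(\eps h)$. By (\ref{hamPhi}), the path $\eps\mapsto\Phi_{0,f_\eps}$ leaves $\sigma$ with Hamiltonian $-2h|\xi|$. So its square leaves the identity with Hamiltonian $-2\beta|\xi|$. Up to a constant factor, this function generates the geodesic flow of $dq^2/\beta^2$. Therefore, with $N=\lfloor1/\eps\rfloor$, the maps $\phi_{f_\eps}^{2N}$ converge in $C^\infty$, as $\eps\to0$, to the map induced on $Y$ by this flow at a nonzero time.

The hyperbolic geodesic gives an invariant circle of the limit map. It is transverse to $\ker\alpha$ and normally hyperbolic to every order. Fix a small $\eps$ and the corresponding $N$. By \cite[Theorem 4.1]{HPS}, for every $f$ in a neighborhood $\mathcal O$ of $f_\eps$ in $\cS$, the map $\phi_f^{2N}$ has an invariant circle transverse to $\ker\alpha$, which is of class $C^2$, jointly with any smooth parameter.

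Take $f\in\mathcal O\cap\cR$ and put $\psi_s=\phi_{f+s}^{2N}$ for small $s$. The invariant circles form a cylinder in $Y\times\R$, on which $\ker\alpha$ is a line field transverse to the circles. Integrating it, we obtain parametrizations $\gamma_s$ of the circles with $\alpha(\partial_s\gamma_s)=0$ and $\alpha(\gamma_s')>0$. Write $\psi_s\circ\gamma_s=\gamma_s\circ\kappa_s$, where $\kappa_s$ is an orientation preserving diffeomorphism of $S^1$. We differentiate with respect to $s$ and apply $\alpha$. Since $\psi_s$ preserves $\ker\alpha$, we get
\[
\alpha(\partial_s\psi_s)\circ\gamma_s=\left(\alpha(\gamma_s')\circ\kappa_s\right)\partial_s\kappa_s .
\]
The left hand side is negative by (\ref{hamPhi}), so $\partial_s\kappa_s<0$.

The rotation number of such a family is continuous, and it is strictly monotone wherever it is irrational \cite[Section 11.1]{KH}. Hence $\kappa_s$ has periodic points for some arbitrarily small values of $s$. They cannot all be repelling, so at one of them the derivative of the return map is at most $1$. As the circle is transverse to $\ker\alpha$, the corresponding periodic point of $\phi_{f+s}$ has $\lambda\geq1$. By Proposition \ref{prop:toE}, $f+s\in\overline{\cE}$. Since $\cR$ is dense, $\mathcal O\subset\overline{\cE}$.
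\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
We may suppose that the sphere is centered at $o$, so that $f$ is a constant in $(0,\pi/2)$. By (\ref{hamPhi}), both $\Phi_{0,f}$ and $\Theta_f$ are the flow of $|\xi|$ at time $\vartheta=\pi-2f\in(0,\pi)$. After a small change of the radius, $\vartheta/2\pi$ is rational, with denominator $k$. Then every orbit of $\phi_f$ has minimal period $k$, multiplier $1$ and $k$ distinct vertices.

We perturb $f$ along one of these orbits as in the proof of Lemma \ref{lem:perturb} (b). In (\ref{product}), all the factors $L_{j+1}M_j$ are equal to
\[
\begin{pmatrix}1&0\\2c&1\end{pmatrix}\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix},
\]
whose trace is $2\cos\vartheta+2c\sin\vartheta$. For small $c\neq0$ its eigenvalues are $e^{\pm i\vartheta'}$, with $\vartheta'$ close to $\vartheta$ and different from it. So the eigenvalues $e^{\pm ik\vartheta'}$ of $A$ are not real. By Lemma \ref{lem:perturb} (a), a further small perturbation gives $\lambda>1$ and keeps them nonreal. These conditions persist on an open subset of $\cE$, and Lemma \ref{lem:escape} applies.
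\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ellipsoid}]
The ellipsoid is the zero set of a quadratic form $Q$ on $\R^4$ which is positive at the exterior points of projective space. For $\ell\in\cU$, let $I(\ell)$ be the Gram determinant of $Q$ in a Lorentz orthonormal basis of the plane $\ell$.

Let $\ell=\ell(u,-t)$ with $u\in T_pS$. By (\ref{bases}), the Lorentz reflection $x\mapsto x+2\langle x,p\rangle p$ takes the plane $\ell$ to the plane $B(\ell)$. Both planes lie in the tangent hyperplane $\nu(p)^\perp$. The restriction of $Q$ to this hyperplane has $p$ in its kernel, so it is preserved by the reflection. Hence $I\circ B=I$.

If $d=d(o,\ell)$, then $\ell$ has an orthonormal basis of the form $\cosh d\,(1,\tanh d\;e)$, $(0,e')$, where $e,e'\in\R^3$ are orthonormal. The form $Q$ is positive definite on each plane representing a projective line that misses the ellipsoid, and this includes the lines tangent to the unit sphere. By compactness, $I(\ell)/\cosh^2d$ is bounded above on $\cU$, and it is bounded below by a positive constant when $d$ is large. So $d$ is bounded on a set of lines exactly when $I$ is, and the proposition follows.
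\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} P. Albers, A. Chavez Caliz, S. Tabachnikov, \textsl{Outer symplectic billiard map at infinity}, arXiv:2508.15142.

\bibitem{Anosov} D. V. Anosov, \textsl{On generic properties of closed geodesics}, Math. USSR-Izv. 21 (1983) 1--29.

\bibitem{BenSimon} G. Ben Simon, \textsl{The nonlinear Maslov index and the Calabi homomorphism}, Commun. Contemp. Math. 9 (2007) 769--780.

\bibitem{DF} D. Dolgopyat, B. Fayad, \textsl{Unbounded orbits for semicircular outer billiard}, Ann. Henri Poincar\'e 10 (2009) 357--375.

\bibitem{EE} C. J. Earle, J. Eells, \textsl{A fibre bundle description of Teichm\"uller theory}, J. Diff. Geom. 3 (1969) 19--43.

\bibitem{EP} Y. Eliashberg, L. Polterovich, \textsl{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000) 1448--1476.

\bibitem{Givental} A. Givental, \textsl{Nonlinear generalization of the Maslov index}, in Theory of singularities and its applications, Adv. Soviet Math. 1, Amer. Math. Soc. (1990) 71--103.

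\bibitem{GHS} Y. Godoy, M. Harrison, M. Salvai, \textsl{Outer billiards in the spaces of oriented geodesics of the three-dimensional space forms}, J. London Math. Soc. 109 (2024) e12922; arXiv:2110.01679.

\bibitem{GKPS} G. Granja, Y. Karshon, M. Pabiniak, S. Sandon, \textsl{Givental's non-linear Maslov index on lens spaces}, Int. Math. Res. Not. (2021) 18225--18299; arXiv:1704.05827.

\bibitem{Grayson} M. Grayson, \textsl{Shortening embedded curves}, Ann. of Math. 129 (1989) 71--111.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \textsl{Invariant manifolds}. Lecture Notes in Mathematics 583, Springer (1977).

\bibitem{HR} C. Hodgson, I. Rivin, \textsl{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993) 77--111.

\bibitem{HT} M. Hutchings, C. H. Taubes, \textsl{The Weinstein conjecture for stable Hamiltonian structures}, Geom. Topol. 13 (2009) 901--941.

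\bibitem{Irie} K. Irie, \textsl{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J. Mod. Dyn. 9 (2015) 357--363.

\bibitem{Johnson} R. Johnson, \textsl{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986) 54--78.

\bibitem{KH} A. Katok, B. Hasselblatt, \textsl{Introduction to the modern theory of dynamical systems}. Cambridge University Press (1995).

\bibitem{KT} B. Khesin, S. Tabachnikov, \textsl{Pseudo-Riemannian geodesics and billiards}, Adv. Math. 221 (2009) 1364--1396.

\bibitem{moser1} J. Moser, \textsl{Stable and random motions in dynamical systems}. Ann. of Math. Stud. 77, Princeton (1973).

\bibitem{moser2} J. Moser, \textsl{Is the solar system stable?}, Math. Intelligencer 1 (1978) 65--71.

\bibitem{PS} V. Petkov, L. Stoyanov, \textsl{Geometry of reflecting rays and inverse spectral problems}. Wiley (1992).

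\bibitem{Polterovich} L. Polterovich, \textsl{An obstruction to conservation of volume in contact dynamics}, arXiv:math/0009227.

\bibitem{Schwartz} R. E. Schwartz, \textsl{Unbounded orbits for outer billiards I}, J. Mod. Dyn. 1 (2007) 371--424.

\bibitem{Sorrentino} A. Sorrentino, \textsl{Unbounded orbits in $C^1$-generic centrally symmetric strictly convex outer billiards}, arXiv:2610.06418.

\bibitem{Tab93} S. Tabachnikov, \textsl{Poncelet's theorem and dual billiards}, Enseign. Math. 39 (1993) 189--194.

\bibitem{Tab95} S. Tabachnikov, \textsl{On the dual billiard problem}, Adv. Math. 115 (1995) 221--249.

\bibitem{Tab02} S. Tabachnikov, \textsl{Dual billiards in the hyperbolic plane}, Nonlinearity 15 (2002) 1051--1072.

\end{thebibliography}

\end{document}
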